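\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Obs}[Theorem]{Observation}
\newtheorem{Con}[Theorem]{Conjecture}
\newtheorem{Q}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\cc}{cc}

\begin{document}
\title{Reconstructing trees from incomplete decks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cards of a graph $G$ are the unlabeled graphs $G-v$. Kelly proved in 1957
that a tree is determined by all of its cards, and Zwaneveld showed that, for
large $n$, any $\lfloor\frac n2\rfloor+2$ cards reveal whether a graph on $n$
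vertices is a tree. We determine exactly how many arbitrary cards are needed to
reveal which tree it is. For all sufficiently large $n$, a tree on $n$ vertices
has at most $2\lfloor\frac{n-5}{3}\rfloor$ cards in common with any other graph,
and a forest has at most $2\lfloor\frac{n-4}{3}\rfloor$. Both bounds are attained
by examples of Bowler, Brown and Fenner. In particular, the bound in their Strong
Reconstruction Conjecture, which Ivanov recently disproved for general graphs,
holds for all forests.
\end{abstract}

\section{Introduction}
All graphs in this article are finite and simple. Deleting one vertex $v$ from a
graph $G$ gives a \emph{card} $G-v$, which we consider up to isomorphism. The
multiset of all cards is the \emph{deck} of $G$. For graphs $G$ and $H$ on $n$
vertices, we write $\cc(G,H)$ for the number of \emph{common cards}, that is, the
size of the multiset intersection of their decks. The central problem of the
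area is the following.

\begin{Con}[Kelly \cite{kelly}, Ulam \cite{ulam}]
If $G$ and $H$ are non-isomorphic graphs on $n\geq3$ vertices, then
$\cc(G,H)<n$.
\end{Con}

Kelly \cite{kelly} proved this when $G$ is a tree. Far fewer cards suffice if we
may choose them: Myrvold \cite{myrvoldtree} showed that every tree on at least
five vertices is determined by three suitable cards. The problem changes when an
adversary chooses the cards \cite{myrvoldthesis}. The number of cards that is
then needed to determine $G$ is one more than the maximum of $\cc(G,H)$ over all
$H\not\cong G$. Bowler, Brown and Fenner constructed pairs of graphs with
$2\lfloor\frac{n-1}{3}\rfloor$ common cards, pairs of forests with
$2\lfloor\frac{n-4}{3}\rfloor$ common cards and pairs of trees with
$2\lfloor\frac{n-5}{3}\rfloor$ common cards. This led them to the Strong
Reconstruction Conjecture.

\begin{Con}[Bowler, Brown and Fenner \cite{bbf}]\label{con:bbf}
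For $n$ sufficiently large, non-isomorphic graphs on $n$ vertices have at most
$2\lfloor\frac{n-1}{3}\rfloor$ common cards.
\end{Con}

Upper bounds of this strength are known when the two graphs differ in a coarse
way. A connected and a disconnected graph have at most $\lfloor\frac n2\rfloor+1$
common cards \cite{bbfm,myrvoldthesis}. Brown \cite{brown} treated the pairs in
which at least one graph is still disconnected after all common components have
been cancelled. The common cards of a caterpillar and a cycle with pendant leaves
were studied in \cite{brown,supercards}. Most recently, Zwaneveld proved the
following theorem, which we will use.

\begin{Theorem}[Zwaneveld \cite{zwaneveld}]\label{thm:recognition}
Let $G$ and $H$ be graphs on $n\geq5000$ vertices. If exactly one of them is a
tree, or exactly one of them is a forest, then
$\cc(G,H)\leq\lfloor\frac n2\rfloor+1$.
\end{Theorem}

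None of these results compares two trees, and we are not aware of any earlier
bound of the form $(1-\varepsilon)n$ for that case. For general graphs there is
no such bound: Ivanov \cite{ivanov} recently disproved Conjecture~\ref{con:bbf}
by constructing, for every $\varepsilon>0$, non-isomorphic graphs with more than
$(1-\varepsilon)n$ common cards. As we explain in Section~\ref{sec:discussion},
this already happens for connected graphs with only $O_\varepsilon(1)$ more edges
than a tree.

Our main result is an optimal version of Kelly's theorem.

\begin{Theorem}\label{thm:trees}
For all sufficiently large $n$, every tree on $n$ vertices is determined, among
all graphs, by any $2\lfloor\frac{n-5}{3}\rfloor+1$ of its cards. This number is
best possible.
\end{Theorem}

We outline the argument in Section~\ref{sec:overview} and give the proof in
Section~\ref{sec:trees}. In Section~\ref{sec:forests} we deduce the
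corresponding result for forests. It shows that Conjecture~\ref{con:bbf} is true
whenever one of the two graphs is a forest.

\begin{Theorem}\label{thm:forests}
For all sufficiently large $n$, every forest on $n$ vertices is determined, among
all graphs, by any $2\lfloor\frac{n-4}{3}\rfloor+1$ of its cards. This number is
best possible.
\end{Theorem}

\section{Proof overview}\label{sec:overview}
By Theorem~\ref{thm:recognition}, it suffices to compare two trees $T$ and $T'$.
Suppose first that they are rooted and that the root is marked on every card. A
card changes only one branch at the root, so the two multisets of branches differ
in at most two elements each. If they differ in just one, we pass to the two
unmatched branches and repeat. This descent shows that a fraction close to
$\frac23$ can only come from one configuration: three branches of almost equal
size which together contain almost all vertices. It also shows that a path
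starting at the root contributes at most five common cards.

The difficulty is that cards have no marked root. The center and the centroid can
move when a vertex is deleted, and an isomorphism between two cards may shift or
reverse a long path. We therefore distinguish two types of trees.

A tree is \emph{thick} if at some vertex many vertices lie outside the two
largest directions. Such vertices can be found again on the cards, and we use
them to define a root that is respected by all but $o(n)$ common cards.

If neither tree is thick, then both are paths with small trees attached. Here a
theorem of Krasikov on similar vertices shows that common cards cannot lie too
densely along the path. This leaves only $\frac n2+o(n)$ common cards.

Finally, in the configuration with three branches, the vertex where they meet can
be identified on every card that contains it. This removes the error term and
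gives the exact bound.

\section{Proof of main theorem}\label{sec:trees}
We write $|X|$ for the number of vertices of $X$. Logarithms have base $2$, and
all implied constants are absolute. A \emph{pairing} of graphs $G$ and $H$ is a
set of disjoint pairs $(v,v')$ with $G-v\cong H-v'$. The maximum size of a
pairing is $\cc(G,H)$.

\subsection{First observations}
We begin with the example that gives the lower bound.

\begin{Obs}[\cite{bbf}]\label{obs:example}
Let $p=\lfloor\frac{n-5}{3}\rfloor\geq2$. Join a vertex to the centers of three
stars with $p+1$, $p+1$ and $p-1$ leaves, and to $n-3p-5$ further leaves. Do the
same with stars having $p+1$, $p$ and $p$ leaves. The two resulting trees are
non-isomorphic and have at least $2p$ common cards.
\end{Obs}

Indeed, the card whose stars have $p+1$, $p$ and $p-1$ leaves occurs at least
$2p$ times in both decks.

Isomorphisms of rooted trees preserve the root unless we say otherwise. For
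rooted trees $L$ and $Q$, let $L\cdot Q$ be the unrooted tree obtained by joining
their roots with an edge. The next lemma is a special case of a theorem of
Krasikov \cite{krasikov}, and for $|Q|=1$ it is due to Harary and Palmer
\cite{hp}. A short proof is included in the Appendix.

\begin{Lemma}\label{lem:limb}
Let $L$, $L'$ and $Q$ be rooted trees. If $L$ and $L'$ are isomorphic as unrooted
trees and $L\cdot Q\cong L'\cdot Q$, then $L\cong L'$ as rooted trees.
\end{Lemma}

For a vertex $v$ of a rooted tree $A$, let $A_v$ be the tree formed by $v$ and
its descendants, rooted at $v$. Let $A^v=A-A_v$, with the same root as $A$; it is
empty if $v$ is the root. The \emph{branches} of $A$ are the trees $A_v$ where
$v$ is a child of the root.

Let $A$ and $B$ be rooted trees of the same order. We call $(v,v')$ a
\emph{match} if $A^v\cong B^{v'}$ as rooted trees and $A_v-v\cong B_{v'}-v'$ as
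unrooted forests. So matches are common cards on which the root is marked, and
the root can only be matched with the root. Let $\cc^*(A,B)$ be the maximum
number of disjoint matches.

Write $[x]$ for the isomorphism class of $x$, with $[\emptyset]=0$, and consider
the formal difference
\[
D(A,B)=\sum_{x\text{ branch of }A}[x]-\sum_{y\text{ branch of }B}[y].
\]
It vanishes exactly when $A\cong B$. If $(v,v')$ is a match with $v$ in the
branch $x$ and $v'$ in the branch $y$, then
\begin{equation}\label{eq:D}
D(A,B)=[x]-[x^v]-[y]+[y^{v'}],\qquad |x|-|x^v|=|y|-|y^{v'}|>0.
\end{equation}
Checking which terms can cancel gives the following.

\begin{Obs}\label{obs:types}
If $A\not\cong B$, then each match of non-roots is of one of three types.
\begin{enumerate}[(a)]
\item $x^v\cong y^{v'}$. Then $D(A,B)=[x]-[y]$, and $(v,v')$ is also a match of
$x$ and $y$. We call the match \emph{inner}.
\item $x\cong y$. Then $D(A,B)=[y^{v'}]-[x^v]$. We call the match \emph{outer}.
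\item Nothing cancels in \eqref{eq:D}, and $D(A,B)$ is not of the form
$[\alpha]-[\beta]$.
\end{enumerate}
\end{Obs}

\begin{Lemma}\label{lem:path}
Let $A\not\cong B$ be rooted trees of the same order. On any path starting at the
root of $A$, at most five vertices belong to a match.
\end{Lemma}
\begin{proof}
Let the path be $q_0,\dots,q_\ell$, and put $A_i=A_{q_i}$ and $B_0=B$. As long as
$i<\ell$ and $D(A_i,B_i)=[A_{i+1}]-[\beta]$ for some $\beta$, let $B_{i+1}$ be a
branch of $B_i$ isomorphic to $\beta$. Suppose this stops at $(A_k,B_k)$. By
induction, $A_i\not\cong B_i$ for all $i\leq k$.

Let $i<k$ and $j>i$. A match of $q_j$ in $(A_i,B_i)$ is not outer, since outer
matches lie in branches larger than $A_{i+1}$. So it is inner. Hence, if $q_j$
belongs to a match of $(A,B)$, then it belongs to a match of $(A_i,B_i)$ for
$i=\min(j,k)$.

For $j>k$ this match is not inner, by the choice of $k$. So $(A_{k+1})^{q_j}$ is
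either empty or one of the at most two trees with a negative coefficient in
$D(A_k,B_k)$. Different $j$ give trees of different orders, so there are at most
three such $j$.

For $j<k$ the roots of $A_j$ and $B_j$ are matched. After cancelling the common
branches, we find that $A_{j+1}$ and $B_{j+1}$ are isomorphic as unrooted trees.
Suppose this holds for two indices $j<j'<k$. Let $Q=A_{j+1}-A_{j'+1}$, rooted at
$q_{j'}$. At each step the discarded branches of the two trees agree, so as
unrooted trees
\[
A_{j+1}\cong A_{j'+1}\cdot Q\qquad\text{and}\qquad B_{j+1}\cong B_{j'+1}\cdot Q.
\]
Lemma~\ref{lem:limb} gives $A_{j'+1}\cong B_{j'+1}$, a contradiction. So at most
one $j<k$ occurs. Together with $j=k$, this gives at most five vertices.
\end{proof}

\subsection{Bounding the number of matches}
The following definition generalizes the pair in Observation~\ref{obs:example}.

\begin{Def}
Two rooted trees $A$ and $B$ form an \emph{exceptional pair} with parameter
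$m\geq3$ if, possibly after interchanging them,
\[
D(A,B)=[a_1]+[a_2]-[b_1]-[b_2],\qquad |a_1|=m,\quad |b_1|=|b_2|=m-1,\quad
|a_2|=m-2,
\]
where exactly two branches of $A$ are isomorphic to $a_1$, and exactly two
branches of $B$ are isomorphic to $b_1$ or $b_2$. We allow $b_1\cong b_2$.
\end{Def}

Thus $A$ has branches $a_1,a_1,a_2$, while $B$ has branches $a_1,b_1,b_2$, and
all other branches agree. In particular, the order $n$ of the trees is at least
$3m-1$. The roots are not matched, since they have different numbers of branches
of order $m$. By \eqref{eq:D}, in every match $v'$ is a non-root leaf of $b_1$ or
$b_2$ whose removal leaves $a_2$. Therefore
\begin{equation}\label{eq:exceptional}
\cc^*(A,B)\leq2(m-2)\leq2\left\lfloor\frac{n-5}{3}\right\rfloor.
\end{equation}

\begin{Lemma}\label{lem:last}
Let $A\not\cong B$ be rooted trees of order $N$ that do not form an exceptional
pair. Suppose $D(A,B)$ is not of the form $[\alpha]-[\beta]$. Then any family of
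disjoint matches of non-roots has size $s\leq\frac35N+O(1)$.
\end{Lemma}
\begin{proof}
We may assume $s>0$. By Observation~\ref{obs:types}, we can write
$D(A,B)=[a_1]+[a_2]-[b_1]-[b_2]$ without cancellation, where one of the four
trees may be empty. As $|a_1|+|a_2|=|b_1|+|b_2|$, we may interchange $A$ and $B$
so that
\[
m:=|a_1|\geq|b_1|\geq|b_2|\geq|a_2|.
\]
In \eqref{eq:D} we have $|x|>|x^v|\geq|a_2|$. So every match has $x\cong a_1$ and
$y^{v'}\cong a_2$, and $y\cong b_i$ for some $i$. In that case
$|A_v|=|B_{v'}|=j_i$, where
\[
j_1=|b_1|-|a_2|=m-|b_2|,\qquad j_2=|b_2|-|a_2|=m-|b_1|.
\]
Note that in any rooted tree $X$, at most $|X|/j$ vertices $v$ satisfy $|X_v|=j$,
because these subtrees are disjoint.

Suppose $A$ has $r$ branches isomorphic to $a_1$, so that $B$ has $r-1$. Suppose
$B$ has $t\geq2$ branches isomorphic to $b_1$ or $b_2$. Then $s\leq rm$ and
$N\geq(r-1)m+s$.

\medskip\noindent
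Case 1: $r\geq3$. Then $N\geq\frac23s+s$, so $s\leq\frac35N$.

\medskip\noindent
Case 2: $j_1\geq10$. At most $N/10$ matches have $|A_v|=j_1$. Let $s_2$ count the
others. If $j_2\neq1$, then $s_2\leq N/2$. If $j_2=1$, then $|b_1|=m-1$ and these
matches lie in copies of $b_2$. Counting the vertices of $B$ gives
$N\geq1+(r-1)m+(m-1)+s_2\geq2s_2$. In both situations $s\leq\frac35N$.

\medskip\noindent
Case 3: $r\leq2$ and $j_1\leq9$. If $r=1$, then $s\leq m$ and $N\geq2(m-9)$. If
$r=2$ and $t\geq3$, then $s\leq2m$ and $N\geq m+3(m-9)$. In both situations
$s\leq N/2+O(1)$. Now let $r=t=2$, so that $N\geq m+2(m-9)$. If $j_1=j_2=1$, then
$m\leq2$ because the pair is not exceptional, and so $s\leq4$. Otherwise
\[
s\leq\sum_{i:\,j_i>0}\frac{|b_i|}{j_i}\leq\frac32m\leq\frac N2+9.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:rooted}
Let $A\not\cong B$ be rooted trees of sufficiently large order $n$ with
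$\cc^*(A,B)>0.66n$. Then there are vertices $c\in A$ and $c'\in B$ and an integer
$h$ such that:
\begin{enumerate}[(i)]
\item $A_c$ and $B_{c'}$ form an exceptional pair;
\item either $c$ and $c'$ are the roots, or some isomorphism $A^c\to B^{c'}$ maps
the parent of $c$ to the parent of $c'$;
\item each of the trees $a_1,a_2,b_1,b_2$ of the exceptional pair has at least
$0.325n$ vertices at depth $h$.
\end{enumerate}
\end{Prop}
\begin{proof}
For the moment, let $A\not\cong B$ be arbitrary rooted trees of order $n$, and
fix a maximum family of disjoint matches.

Suppose that $D(A,B)=[\alpha]-[\beta]$. An outer match lies in two copies of a
branch $z$ with $|z|>|\alpha|$, and it satisfies $z^v\cong\beta$ and
$z^{v'}\cong\alpha$. No vertex of $z$ satisfies both conditions, and $A$ and $B$
have equally many copies of $z$. Hence
\begin{equation}\label{eq:outer}
\text{outer matches use at most half of the vertices in branches larger than }
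\alpha.
\end{equation}

Put $A_0=A$ and $B_0=B$. As long as $D(A_i,B_i)=[\alpha]-[\beta]$, where $\alpha$
occurs only once as a branch of $A_i$ and $\beta$ only once as a branch of $B_i$,
let $A_{i+1}$ and $B_{i+1}$ be these two branches. Suppose this stops at
$(A_k,B_k)$, and put $N=|A_k|$. Each of our matches uses the root of some $A_i$,
or is an outer match of some $(A_i,B_i)$ with $i<k$, or is a match of non-roots
of $(A_k,B_k)$. Let $s$ count the matches of the last kind. By
Lemma~\ref{lem:path} and \eqref{eq:outer},
\begin{equation}\label{eq:descent}
\cc^*(A,B)\leq5+\frac{n-N}{2}+s.
\end{equation}

If $D(A_k,B_k)$ is not of the form $[\alpha]-[\beta]$, then
Lemma~\ref{lem:last} or \eqref{eq:exceptional} bounds $s$. Suppose it does have
this form. Let $A_k$ have $r$ branches isomorphic to $\alpha$, and let $B_k$ have
$t$ branches isomorphic to $\beta$. Then $(r,t)\neq(1,1)$. In each tree the
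copies of $\alpha$ and $\beta$ cover $(r+t-1)|\alpha|$ vertices, and there are at
most $\min(r,t)|\alpha|$ inner matches. The ratio $\min(r,t)/(r+t-1)$ is at most
$\frac35$, except that it is $\frac23$ when $r=t=2$. With \eqref{eq:outer}, we
obtain $s\leq\frac23N+O(1)$ in every case. So by \eqref{eq:descent},
\[
\cc^*(A,B)\leq\tfrac23n+O(1)\qquad\text{for all rooted trees }A\not\cong B.
\]
We apply this bound to $\alpha$ and $\beta$ in the case $r=t=2$. The number of
inner matches is then at most
$2\cc^*(\alpha,\beta)\leq\frac43|\alpha|+O(1)$, and
$\frac43|\alpha|<\frac35\cdot3|\alpha|$. We conclude that $s\leq\frac35N+O(1)$
unless $A_k$ and $B_k$ form an exceptional pair.

Now assume that $\cc^*(A,B)>0.66n$ and that $n$ is large. By \eqref{eq:descent},
the pair $(A_k,B_k)$ is exceptional. Let $c$ and $c'$ be its roots. Then (i)
holds, and so does (ii), because the discarded branches agree at each step.

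An outer match at a step $i<k$ would require a second branch with more than $N$
vertices. Then $N<n/2$, and \eqref{eq:descent} would give
$\cc^*(A,B)\leq5+\frac n2+\frac N6\leq5+\frac7{12}n$. So there are no such
matches, and $s>0.66n-5$.

Each of $b_1$ and $b_2$ contributes fewer than $n/3$ matches. So each has more
than $0.326n-5$ leaves whose removal leaves $a_2$. These leaves of $b_i$ all have
the same depth $h_i$, namely the unique depth at which $b_i$ has more vertices
than $a_2$. Hence $a_2$ has at least $0.325n$ vertices at depth $h_1$, and at
least $0.325n$ at depth $h_2$. As $|a_2|<n/3$, we have $h_1=h_2$. Finally, $b_1$,
$b_2$ and $a_1$ are obtained from $a_2$ by adding leaves. This proves (iii).
\end{proof}

\subsection{Thick trees}
From now on, $T$ and $T'$ are non-isomorphic unrooted trees on $n$ vertices, $n$
is large, and $M=n^{9/10}$. For a vertex $x$ of a tree $X$, let $\mu_X(x)$ be the
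number of vertices of $X-x$ outside its two largest components. We call $T$
\emph{thick} if $\mu_T(x)\geq M$ for some $x$, and \emph{thin} otherwise.

The value $\mu_T(x)$ is the minimum number of vertices left after discarding at
most two components of $T-x$. So for every subtree $C$ of $T$ that contains $x$,
\begin{equation}\label{eq:lipschitz}
\mu_T(x)-(n-|C|)\leq\mu_C(x)\leq\mu_T(x).
\end{equation}
We also have
\begin{equation}\label{eq:sum}
\sum_x\mu_T(x)\leq n\log n.
\end{equation}
To see this, root $T$ anywhere. For each vertex $x$, select a largest subtree
$T_y$ among the children $y$ of $x$, and call the subtrees of the other children
\emph{light}. Then $\mu_T(x)$ is at most the total order of these light subtrees.
Each has fewer than $|T_x|/2$ vertices, so every vertex lies in at most $\log n$
light subtrees.

\begin{Lemma}\label{lem:thick}
Suppose $T$ is thick. Then we can root $T$ and $T'$, either both at a vertex or
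both at a new vertex subdividing an edge, so that the resulting rooted trees
$A\not\cong B$ satisfy
\[
\cc(T,T')\leq\cc^*(A,B)+O(n^{4/5}\log n).
\]
\end{Lemma}
\begin{proof}
Fix a maximum pairing, and a vertex $u$ with $\mu_T(u)\geq M$. Put $W=n^{7/10}$.
Call a pair $(v,v')$ \emph{shallow} if its card has a component with at least
$n-W$ vertices, and \emph{deep} otherwise.

We first find roots for which all shallow pairs are matches. We may assume that
there is a shallow pair. By \eqref{eq:sum}, at most $4n^{1/10}\log n$ vertices of
the two trees have $\mu\geq M/2$. The interval $[M/2,M)$ contains
$\lfloor\frac12n^{1/5}\rfloor$ disjoint intervals of the form $[\tau,\tau+W)$. So
one of them contains no value of $\mu_T$ or $\mu_{T'}$. For this $\tau$, define
\[
Z=\{x:\mu_T(x)\geq\tau\},\qquad Z'=\{x':\mu_{T'}(x')\geq\tau\}.
\]
Note that $u\in Z$.

Let $(v,v')$ be shallow, and let $C$ be the largest component of $T-v$. A vertex
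outside $C$ has $\mu_T\leq W<\tau$, so $Z\subseteq C$. By \eqref{eq:lipschitz}
and the choice of $\tau$,
\[
Z=\{x\in C:\mu_C(x)\geq\tau\}.
\]
The same holds in $T'$. So every isomorphism $T-v\to T'-v'$ maps $Z$ onto $Z'$.
It therefore maps the center of the smallest subtree containing $Z$ to the center
of the smallest subtree containing $Z'$. These centers are both vertices or both
edges, and they do not depend on the pair. We root the trees at them, subdividing
if they are edges. The rooted trees are non-isomorphic because $T\not\cong T'$,
and every shallow pair is a match.

It remains to count the deep pairs. For this purpose, root $T$ at $u$. Every deep
pair $(v,v')$ has $|T_v|>W$. The vertices with this property form a subtree
containing $u$, and its non-root leaves $v$ have disjoint trees $T_v$. So it is
covered by at most $n/W=n^{3/10}$ paths starting at $u$. These paths contain
$O(n^{4/5})$ vertices of depth at most $\sqrt n+1$.

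Suppose that $v$ has depth greater than $\sqrt n+1$, and let $C=T-T_v$. Only one
branch at $u$ has been reduced, and it still has at least $\sqrt n$ vertices.
Hence $\mu_C(u)\geq\min(\sqrt n,M)=\sqrt n$. An isomorphism $T-v\to T'-v'$
therefore maps $u$ to a vertex $u'$ with $\mu_{T'}(u')\geq\sqrt n$, and $(v,v')$
is a match of $T$ rooted at $u$ and $T'$ rooted at $u'$. By \eqref{eq:sum}, there
are at most $\sqrt n\log n$ choices for $u'$. For each of them,
Lemma~\ref{lem:path} allows at most five vertices $v$ on each of our paths. So
there are $O(n^{4/5}\log n)$ deep pairs.
\end{proof}

\subsection{Thin trees}
Call a component \emph{large} if it has at least $M$ vertices. The \emph{core} of
a tree $X$ is the set of vertices $x$ such that $X-x$ has at least two large
components.

Let $T$ be thin, with core $K$. A centroid of $T$ lies in $K$, and so does every
vertex between two core vertices. If $y\in K$ is adjacent to $x$, then the
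component of $T-x$ containing $y$ is large. As no vertex has three large
components, $K$ is a path.

The \emph{bushes} of $T$ are the components left after deleting the edges of $K$,
each rooted at its core vertex. Suppose that $x\in K$ and that a large component
of $T-x$ avoids $K$. Let $y$ be the neighbor of $x$ in it. The only large
component of $T-y$ is the one containing $x$, and $\mu_T(y)<M$. So the component
containing $y$ has at most $2M+1$ vertices. It follows that every bush has at
most $6M$ vertices. In particular, $K$ has two distinct ends, and the bush at
each end contains a large component of the card of that end.

\begin{Lemma}\label{lem:thin}
If $T$ and $T'$ are both thin, then $\cc(T,T')\leq\frac n2+O(n^{9/10})$.
\end{Lemma}
\begin{proof}
Let $K$ and $K'$ be the cores, and fix a maximum pairing together with an
isomorphism $T-v\to T'-v'$ for each pair. Membership of the core can be read off
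from the card, so $v\in K$ if and only if $v'\in K'$.

\medskip\noindent
\emph{Pairs outside the cores.} We discard the $O(M)$ pairs that meet a bush at
an end of $K$ or $K'$. For any other pair, the largest component of $T-v$ is
obtained from $T$ by shrinking one bush. Since the two end bushes are intact, its
core is still $K$. The same holds in $T'$. So the isomorphism maps $K$ onto $K'$,
in one of two directions.

Fix a direction. It identifies the positions on $K$ with those on $K'$. Let $I$
be the set of positions at which the two bushes are non-isomorphic. This set is
non-empty, as $T\not\cong T'$. For a pair with this direction, let $i$ and $i'$
be the positions of the bushes containing $v$ and $v'$. Then
$I\subseteq\{i,i'\}$. If $i=i'$, then $I=\{i\}$. If $i\neq i'$, then the two
bushes at $i$ have different orders. In both situations $i\in I$ and $|I|\leq2$.
So each direction accounts for $O(M)$ pairs.

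\medskip\noindent
\emph{Pairs in the cores.} Order both cores from left to right. The card of a
core vertex has exactly two large components, a left one and a right one. We
split the pairs into two classes, according to whether the isomorphism maps left
to left or left to right. It suffices to show that each class has at most
$\frac n4+O(\log n)$ pairs. After reversing $K'$ if necessary, we may consider
the first class.

List its pairs as $(v_1,v_1'),\dots,(v_q,v_q')$, with $v_1,\dots,v_q$ from left
to right. Let $L_i$ and $R_i$ be the left and right components of $T-v_i$, each
rooted at its neighbor of $v_i$. For $i<q$, let $Q_i=L_{i+1}-L_i$, rooted at
$v_i$. Then $L_{i+1}=L_i\cdot Q_i$ as unrooted trees. We use primes for the same
objects in $T'$. We know that $L_i\cong L_i'$ and $R_i\cong R_i'$ as unrooted
trees. Comparing orders shows that $v_1',\dots,v_q'$ also run from left to right,
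and that $|Q_i|=|Q_i'|$.

We claim that
\begin{equation}\label{eq:gap}
|Q_i|\geq4\qquad\text{whenever }3\leq i<q\text{ and }|L_{i-2}|>\tfrac12|L_i|.
\end{equation}
Suppose instead that $|Q_i|\leq3$. The vertex $v_{i+1}$ is adjacent to $v_i$
exactly when $|Q_i|=1+\mu_T(v_i)$. If so, the root of $Q_i$ has $\deg(v_i)-2$
children, and otherwise it has $\deg(v_i)-1$. Both $\deg(v_i)$ and $\mu_T(v_i)$
are determined by the card, so the roots of $Q_i$ and $Q_i'$ have equally many
children. A rooted tree on at most three vertices is determined by this number
and its order. Hence $Q_i\cong Q_i'$, and Lemma~\ref{lem:limb} gives an
isomorphism $\theta\colon L_i\to L_i'$ of \emph{rooted} trees.

In a rooted tree $X$, the subtrees $X_v$ with more than $|X|/2$ vertices are
nested, so each is determined by its order. For $j\in\{i-2,i-1\}$, it follows
that $\theta$ maps $L_j$ onto $L_j'$, and hence $v_j$ to $v_j'$. So $\theta$ maps
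$U_j:=T-R_j$, which consists of $v_j$ and its descendants in $L_i$, onto $U_j'$.

Root $U_{i-1}$ and $P:=U_{i-1}-U_{i-2}$ at $v_{i-1}$. We have just seen that
$U_{i-1}\cong U_{i-1}'$ and $P\cong P'$. As unrooted trees,
$R_{i-2}=R_{i-1}\cdot P$ and $R_{i-2}'=R_{i-1}'\cdot P'$. A second application of
Lemma~\ref{lem:limb} shows that $R_{i-1}\cong R_{i-1}'$ as rooted trees. But then
\[
T=U_{i-1}\cdot R_{i-1}\cong U_{i-1}'\cdot R_{i-1}'=T',
\]
a contradiction. This proves \eqref{eq:gap}.

At most $2\log n$ indices satisfy $|L_{i-2}|\leq\frac12|L_i|$, and the trees
$Q_i$ are disjoint. So \eqref{eq:gap} gives $q\leq\frac n4+O(\log n)$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The lower bound is Observation~\ref{obs:example}. By
Theorem~\ref{thm:recognition}, it remains to show that non-isomorphic trees $T$
and $T'$ satisfy $\cc(T,T')\leq2\lfloor\frac{n-5}{3}\rfloor$. We may assume that
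$\cc(T,T')>0.661n$.

By Lemma~\ref{lem:thin}, one of the trees is thick. Lemma~\ref{lem:thick} gives
rooted trees $A\not\cong B$ of order $n$ or $n+1$ with $\cc^*(A,B)>0.66(n+1)$.
Let $c$, $c'$ and $h$ be as in Proposition~\ref{prop:rooted}. The vertices $c$
and $c'$ have at least three children, so they are not subdividing vertices.

We now root $T$ at $c$ and $T'$ at $c'$. Compared with $A_c$ and $B_{c'}$, each
tree gains at most one branch. By (ii), the two new branches are isomorphic. By
(iii), they have at most $0.025n$ vertices, so they are not isomorphic to $a_1$,
$b_1$ or $b_2$. Hence $T$ and $T'$ form an exceptional pair. Moreover, each of
them has three branches containing at least $0.325n$ vertices at distance $h+1$
from the root. In particular, at most $0.025n$ vertices are at any other distance
from the root.

Let $\theta\colon T-v\to T'-v'$ be any isomorphism with $v\neq c$. We show that
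$\theta(c)=c'$. At least two of the three big branches of $T$ avoid $v$. So two
components of $T'-\theta(c)$ each contain at least $0.325n$ vertices at distance
$h+1$ from $\theta(c)$. If $\theta(c)\neq c'$, then one of these components does
not contain $c'$. Its $0.325n$ vertices are then at distance greater than $h+1$
from $c'$, which is impossible.

By symmetry, $v'\neq c'$ also implies $v\neq c$. So every pair $(v,v')$ with
$T-v\cong T'-v'$ is a match of the two rooted trees. Now \eqref{eq:exceptional}
gives $\cc(T,T')\leq2\lfloor\frac{n-5}{3}\rfloor$.
\end{proof}

\begin{Remark}
The proof shows that any two large non-isomorphic trees with more than $0.661n$
common cards can be rooted to form an exceptional pair. For $n=3p+5$, equality in
\eqref{eq:exceptional} forces $m=p+2$. Then there are no further branches, and
$b_1$, $b_2$ and $a_2$ are stars rooted at their centers. The same holds for
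$a_1$, since otherwise only one of its leaves could be removed to give such a
star. So for large $n\equiv2\pmod3$, the pair in Observation~\ref{obs:example} is
the only extremal pair.
\end{Remark}

\section{Adversary reconstruction for forests}\label{sec:forests}
For the lower bound, let $p=\lfloor\frac{n-4}{3}\rfloor$. The forests
$2K_{1,p+1}\cup K_{1,p-1}$ and $K_{1,p+1}\cup2K_{1,p}$, each with $n-3p-4$
isolated vertices added, have at least $2p$ common cards \cite{bbf}.

For the upper bound we cancel common components, as in Brown's thesis
\cite{brown}. His results overlap with the cases below in which a disconnected
forest remains, but we give a complete argument. The new ingredient is
Theorem~\ref{thm:trees}. We also need the next lemma, which is proved in the
Appendix. For $k<m/2$ it appears in \cite{zwaneveld}.

\begin{Lemma}\label{lem:components}
Let $X$ be a tree on $m$ vertices and let $1\leq k<m$. At most
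$m/\min(k+1,m-k)$ cards of $X$ have a component of order $k$.
\end{Lemma}

\subsection{Proof of the upper bound}
By Theorem~\ref{thm:recognition}, it suffices to consider non-isomorphic forests
$F$ and $F'$ on $n$ vertices. For a forest $X$, let $[X]$ denote the formal sum
of its (unrooted) components. Write
\[
D=[F]-[F']=D^+-D^-,
\]
where $D^+$ and $D^-$ are sums of trees with no tree in common. They have the
same total order. By symmetry, we may assume that a largest tree $\alpha$
occurring in $D$ lies in $D^+$. Put $m=|\alpha|$. List the trees of $D^-$, with
multiplicity, as $\beta_1,\beta_2,\dots$ in non-increasing order of size. The
components with more than $m$ vertices are the same in both forests. Let $N$ be
the total order of the other components of $F$.

Fix a maximum pairing. If $v$ lies in the component $x$ and $v'$ in the component
$y$, then
\begin{equation}\label{eq:Dforest}
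D=[x]-[x-v]-[y]+[y-v'].
\end{equation}

Suppose first that $x\cong y\cong z$. Then $\beta_1$ is a component of $z-v$ and
$\alpha$ is a component of $z-v'$, so $|z|>m$. Such pairs use at most half of the
vertices in the copies of $z$. If $|\beta_1|\leq|z|-2$, this follows from
Lemma~\ref{lem:components}. Otherwise $z-v\cong\beta_1$ and $z-v'\cong\alpha$,
and no vertex of $z$ satisfies both conditions.

Call the remaining pairs \emph{inner}, and let $s$ be their number. Then
\begin{equation}\label{eq:split}
\cc(F,F')\leq\frac{n-N}{2}+s.
\end{equation}
For an inner pair, we cannot have $|y|>|x|$, as $y$ would then be a tree of $D^-$
larger than $\alpha$. So \eqref{eq:Dforest} shows that $x\cong\alpha$, that
$\alpha$ has coefficient $1$ in $D$, and that $y$ occurs in $D^-$. It also shows
that
\begin{equation}\label{eq:contains}
\text{every tree of }D^-\text{, except for one copy of }y
\text{, is a component of }\alpha-v.
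\end{equation}
Let $r$ be the number of copies of $\alpha$ in $F$. Counting in $F$ and in $F'$
gives
\begin{equation}\label{eq:r}
s\leq rm\leq N\qquad\text{and}\qquad N\geq(r-1)m+s.
\end{equation}

\begin{Lemma}\label{lem:inner}
If $r\leq2$ and $m$ is sufficiently large, then
$s\leq2\lfloor\frac{N-4}{3}\rfloor$.
\end{Lemma}
\begin{proof}
Suppose not. Then $s\geq\frac23N-O(1)$. We distinguish four cases.

\medskip\noindent
Case 1: $|\beta_1|=m$.\\
By \eqref{eq:contains}, every inner pair has $y\cong\beta_1$. If $F'$ has $t$
copies of $\beta_1$, then $s\leq\min(r,t)m$ and $N\geq(r+t-1)m$. So $r=t$, since
otherwise $s\leq N/2$. By \eqref{eq:Dforest}, every inner pair satisfies
\[
[\alpha-v]-[\beta_1-v']=E:=[\alpha]-[\beta_1]-D.
\]
If $E=0$, then Theorem~\ref{thm:trees} gives
\[
s\leq r\cc(\alpha,\beta_1)\leq2r\left\lfloor\frac{m-5}{3}\right\rfloor
\leq2\left\lfloor\frac{N-4}{3}\right\rfloor.
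\]
Otherwise some tree $\gamma$ has a positive coefficient in $E$. It is a component
of $F'$, and of $\alpha-v$ for every inner pair. If $|\gamma|\leq m-2$, then
$s\leq rm/2\leq N/2$ by Lemma~\ref{lem:components}. If $|\gamma|=m-1$, then
$N\geq2rm-1\geq2s-1$. Each possibility is a contradiction.

\medskip
In the remaining cases $|\beta_1|<m$. As $D^-$ has total order at least $m$, the
tree $\beta_2$ exists. By \eqref{eq:contains}, for every inner pair $\alpha-v$
has a component $\beta_1$ or $\beta_2$.

\medskip\noindent
Case 2: $|\beta_1|\leq m-10$.\\
If $|\beta_1|\leq8$, then $D^-$ consists of at least $m/8$ trees. So every inner
pair has $\deg(v)\geq m/8-1$, and $s=O(1)$. Otherwise Lemma~\ref{lem:components}
gives $s\leq r(\frac m{10}+\frac m2)\leq\frac35N$. Both are contradictions.

\medskip\noindent
Case 3: $m-9\leq|\beta_1|<m$ and $|\beta_2|=|\beta_1|$.\\
If $|\beta_1|\leq m-2$, then $s\leq rm/2$ by Lemma~\ref{lem:components}. So
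$|\beta_1|=m-1$. For every inner pair, $y$ and $\alpha-v$ are then $\beta_1$ and
$\beta_2$ in some order, and $[y-v']=D^+-[\alpha]$. Suppose $F'$ has $t\geq2$
components isomorphic to $\beta_1$ or $\beta_2$. Then $N\geq(r-1)m+t(m-1)$, and
hence $s\leq N/2+2$ unless $r=t=2$.

So $r=t=2$ and $N\geq3m-2$. A tree on at least three vertices has both connected
and disconnected cards, while $y-v'$ is always the same forest. Thus each of the
two components contributes at most $m-2$ pairs. This gives
$s\leq2(m-2)\leq2\lfloor\frac{N-4}{3}\rfloor$, a contradiction.

\medskip\noindent
Case 4: $m-9\leq|\beta_1|<m$ and $|\beta_2|<|\beta_1|$.\\
An inner pair is of the \emph{first kind} if $\alpha-v$ has a component
$\beta_1$, and of the \emph{second kind} otherwise. Let $s_1$ and $s_2$ be their
numbers. For the second kind, $y\cong\beta_1$ and $\alpha-v$ has a component
$\beta_2$, so $s_2\leq rm/2$. For the first kind, $y\not\cong\beta_1$, because
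$\beta_1$ occurs only once in $D^-$. So
\begin{equation}\label{eq:mass}
N\geq(r-1)m+|\beta_1|+s_1\geq rm+s_1-9.
\end{equation}
Therefore $3s=2s_1+s+2s_2\leq2s_1+2rm\leq2N+18$. As $3s\geq2N-O(1)$, all these
estimates are tight up to a constant:
\begin{equation}\label{eq:tight}
s_1=\frac{rm}{2}+O(1),\qquad s_2=\frac{rm}{2}+O(1),\qquad N=rm+s_1+O(1).
\end{equation}
In the rest of the proof, `almost all' means all but $O(1)$.

By \eqref{eq:tight} and Lemma~\ref{lem:components}, we have
$|\beta_2|\in\{1,m-2\}$. In both situations, $v$ is adjacent to a leaf in every
pair of the second kind. It follows that $\alpha$ has $\frac m2+O(1)$ leaves, and
that almost all of its other vertices have exactly one neighboring leaf.
Moreover, the pairs of the second kind use almost all non-leaves in each copy of
$\alpha$. So some pair of the first kind uses a leaf, and $|\beta_1|=m-1$. Every
pair of the first kind now satisfies
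\[
\alpha-v\cong\beta_1,\qquad y\cong\beta_2,\qquad [y-v']=D^+-[\alpha].
\]

Suppose that $|\beta_2|=m-2$. Then $\beta_2$ is obtained from $\alpha$ by
deleting two vertices, so it has $\frac m2+O(1)$ leaves. The vertices $v'$ in
pairs of the first kind are either all leaves or all non-leaves. So the copies of
$\beta_2$ in $F'$ contain at least $(2-o(1))s_1$ vertices. We may then replace
$s_1$ by this number in \eqref{eq:mass}, which contradicts \eqref{eq:tight}.

Hence $\beta_2=K_1$ and $D=[\alpha]-[\beta_1]-[K_1]$. By \eqref{eq:tight}, the
forest $F'$ has only one copy of $\beta_1$. Every pair of the second kind
satisfies
\begin{equation}\label{eq:isolated}
\alpha-v\cong(\beta_1-v')\cup K_1.
\end{equation}
So $\deg(v)=\deg(v')+1$, and $v$ has one more neighboring leaf than $v'$. For
almost all of these pairs, $v'$ therefore has no neighboring leaf. Almost all
non-leaves of $\beta_1$ do have one, so for almost all of these pairs $v'$ is a
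leaf and $\deg(v)=2$.

Call a leaf together with a neighbor of degree $2$ a \emph{leg}. We have shown
that almost all vertices of $\alpha$, and hence of $\beta_1$, lie in legs. In
particular, some pair of the first kind deletes the leaf of a leg. So $\alpha$
and $\beta_1$ have the same number $\lambda$ of leaves. A vertex to which a leg
of $\alpha$ is attached does not itself lie in a leg, so almost all legs are
attached to vertices of degree at least $3$. We can therefore choose a pair of
the second kind in which $v$ is the middle vertex of such a leg and $v'$ is the
leaf of a leg of $\beta_1$. Then $\alpha-v$ has $\lambda-1$ vertices of degree
$1$, whereas $\beta_1-v'$ has $\lambda$. This contradicts \eqref{eq:isolated}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
If $r\geq3$, then \eqref{eq:r} gives $s\leq\frac35N$, and so
$\cc(F,F')\leq\frac35n$ by \eqref{eq:split}. Now let $r\leq2$, so that $s\leq2m$.
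If $m$ is too small for Lemma~\ref{lem:inner}, then
$\cc(F,F')\leq\frac n2+O(1)$. Otherwise $s\leq2\lfloor\frac{N-4}{3}\rfloor$,
which is the required bound when $N=n$. If $N<n$, then $n-N>m\geq s/2$ and
$N\geq\frac32s$. Hence $n\geq2s$, and \eqref{eq:split} gives
\[
\cc(F,F')\leq\frac n2+\frac s4\leq\frac58n.
\]
For large $n$, all of these bounds are at most $2\lfloor\frac{n-4}{3}\rfloor$.
\end{proof}

\section{Discussion}\label{sec:discussion}
Theorems~\ref{thm:recognition} and \ref{thm:trees} give two different thresholds
for trees. About half of the cards reveal that a graph is a tree, whereas about
two thirds are needed to identify it. The second threshold is caused by a single
type of configuration, with three branches of almost equal size.

The fraction $\frac23$ does not survive the addition of a bounded number of
edges. For every even $r\geq4$, Ivanov \cite{ivanov} constructs a connected graph
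of minimum degree at least $3$ with $r$ distinguished vertices, on which its
automorphisms induce exactly the even permutations. He replaces these vertices by
classes of twins, but one can equally well attach leaves. Attach
$t+1,\dots,t+r$ leaves to them, and form a second graph by exchanging the first
two numbers. The graphs are non-isomorphic, since an isomorphism would induce a
transposition. Deleting one of the $t+j$ leaves at the same distinguished vertex,
for $j\geq2$, makes two of the numbers equal, and then parity is no longer an
obstruction. (For $j=2$, this vertex is the second one in the first graph and the
first one in the second graph.) So, as $t\to\infty$, these connected graphs have
$n+O_r(1)$ edges and at least $(1-\frac1r-o(1))n$ common cards.

Our rooted argument relies on the fact that the branches at a vertex can be
permuted freely, which is exactly what fails in these examples. The blocks of an
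outerplanar graph have only cyclic or dihedral symmetries, so this class is a
natural next test.

\begin{Q}
Do non-isomorphic outerplanar graphs on $n$ vertices have at most
$(\frac23+o(1))n$ common cards?
\end{Q}

We have not tried to optimize the error terms, and our proof only applies to very
large $n$.

\begin{Q}
What is the smallest $n_0$ such that Theorems~\ref{thm:trees} and
\ref{thm:forests} hold for all $n\geq n_0$?
\end{Q}

\appendix
\section{Deferred proofs}
Deleting an edge from a tree leaves two components. We call them the \emph{limbs}
at that edge, and root each at its end of the edge. Isomorphic trees have the
same multiset of limbs.

\subsection{Attaching a rooted tree}
\begin{proof}[Proof of Lemma~\ref{lem:limb}]
View $L$ and $L'$ as one tree $C$ with two roots $x_0$ and $x_d$, joined by the
path $x_0,\dots,x_d$. We may assume $d\geq1$. We need an automorphism of $C$ that
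maps $x_0$ to $x_d$.

For $0\leq j<d$, let $U_j$ be the limb of $C$ at $x_jx_{j+1}$ that contains
$x_0$, and let $V_j$ be the limb at $x_{d-j}x_{d-j-1}$ that contains $x_d$. Let
$U_j^+$ and $V_j^+$ be obtained by joining $Q$ to $x_0$ and to $x_d$,
respectively. At the edges of the path, $L\cdot Q$ has the limbs $U_j^+$ and
$V_j$, while $L'\cdot Q$ has the limbs $U_j$ and $V_j^+$.

We prove by induction on $i\leq\frac{d-1}{2}$ that some isomorphism $U_i\to V_i$
maps $x_j$ to $x_{d-j}$ for all $j\leq i$. The limbs $U_i$ and $V_i$ are
disjoint. Put $\sigma=\min(|U_i|,|V_i|)$, and consider an edge outside the path.
Its limb avoiding the path is the same in $L\cdot Q$ and $L'\cdot Q$. Its other
limb properly contains $U_i$ or $V_i$, so it has more than $\sigma$ vertices.
Since $L\cdot Q\cong L'\cdot Q$, the limbs of order at most $\sigma$ at the edges
of the path form the same multiset in both trees.

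By induction, $U_j\cong V_j$ and $U_j^+\cong V_j^+$ for $j<i$, so we can cancel
these limbs. Of the remaining ones, only $V_i$ in $L\cdot Q$ and $U_i$ in
$L'\cdot Q$ can have order at most $\sigma$, and at least one of them does. Hence
$U_i\cong V_i$. If $i>0$, then $U_{i-1}$ and $V_{i-1}$ are isomorphic branches of
these trees, so the isomorphism can be chosen to extend the previous one.

For $i=\lfloor\frac{d-1}{2}\rfloor$, the roots of $U_i$ and $V_i$ are adjacent or
have the common neighbor $x_{d/2}$. Exchanging $U_i$ and $V_i$ gives the required
automorphism.
\end{proof}

\subsection{Components of cards of trees}
\begin{proof}[Proof of Lemma~\ref{lem:components}]
Two distinct limbs of the same order, at most $m/2$, are disjoint. Indeed, two
limbs that meet are either nested or together cover the tree.

If $k\geq m/2$, then the complement of a component of order $k$ in $X-v$ is a
limb of order $m-k$ rooted at $v$. So there are at most $m/(m-k)$ such vertices
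$v$.

If $k<m/2$, choose for each such $v$ a component of order $k$ in $X-v$. These are
distinct limbs, so they are disjoint. None of them contains one of the vertices
$v$: deleting a vertex of such a limb leaves one component with at least $m-k>k$
vertices, and all other components have fewer than $k$ vertices. So there are at
most $m/(k+1)$ such vertices $v$.
\end{proof}
\end{document}
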